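\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathcal{B}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\title{A short solution of the regular singular inverse problem\\
in differential Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serafini and Wibmer proved that, over any algebraically closed field of
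characteristic zero, a linear algebraic group with $d$ generators is the
differential Galois group of a regular singular equation whose poles lie among
$d+1$ prescribed points and which is Fuchsian at $d$ of them. We give a short
proof, in which a direct argument with monodromy matrices replaces the
specialization theorem of Feng and Wibmer.
\end{abstract}

\section{Introduction}

The Riemann-Hilbert problem is to realize a given representation of the
fundamental group of a punctured sphere as the monodromy of a linear differential
equation. Plemelj did so with an equation that is regular singular at one puncture
and Fuchsian at the others. By a theorem of Schlesinger, the monodromy group of
such an equation is Zariski dense in its differential Galois group. The resulting
statement about differential Galois groups makes sense over fields other than $\C$,
and T.~Serafini and M.~Wibmer (\cite{SW}) established it in the following form.
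The purpose of this article is to give a simpler proof of their theorem.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $k$ be an algebraically closed field of characteristic zero and let
$p_1,\ldots,p_{d+1}\in\PP^1(k)$ be distinct. Suppose that $G\subseteq\GL_n(k)$ is
the Zariski closure of a subgroup with $d$ generators. Then $G$ is the differential
Galois group of an equation $\del(y)=Ay$, with $A\in k(z)^{n\times n}$, that is
Fuchsian at $p_1,\ldots,p_d$, is regular singular at $p_{d+1}$ and has no other
poles.
\end{theorem}

Allowing $d$ to vary gives the following consequence, also due to \cite{SW}.

\begin{corollary}[Corollary \ref{cor:main}]\label{cor:intro}
All linear algebraic groups over $k$ occur as differential Galois groups of regular
singular equations over $k(z)$.
\end{corollary}

For $k=\C$ the corollary goes back to C.~Tretkoff and M.~Tretkoff (\cite{TT}). For
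general $k$, Singer (\cite[Theorem 4.3]{Singer}) obtained it for a class of groups
containing the finite and the connected ones, and Hartmann (\cite{Hartmann})
realized all groups without a condition on the singularities. Recently, Bell and
Wibmer (\cite{BW}) went further and solved all regular singular differential
embedding problems.

The difficulty in Theorem \ref{thm:intro} is the passage from $\C$ to a small field
such as $\overline{\Q}$. Plemelj's equation may have transcendental coefficients,
and these must be specialized without shrinking the group. Both \cite{SW} and
\cite{BW} rely at this point on the specialization theorem of Feng and Wibmer
(\cite[Theorem 4.26]{FW}), which builds on work of Hrushovski (\cite{Hrushovski}).
That theorem also covers irregular equations. Its proof is long and involves
differential torsors, the ideas of Hrushovski's algorithm, families of Jacobians,
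Hilbert sets and a version of N\'eron's specialization theorem.

We keep the strategy of \cite{SW} and \cite[Section 5.2]{FW}, namely to specialize
a complex solution, but we need none of these tools. Beyond the theorems of Plemelj
and Schlesinger, which \cite{SW} uses as well, we assume only Jordan's theorem on
finite linear groups and textbook facts.

The main idea can be seen in the equation
$\del(y)=\frac1z\operatorname{diag}(a_1,a_2)y$. Its group is $\Gm^2$ exactly when
$1,a_1,a_2$ are linearly independent over $\Q$. This fails on a dense subset of
$\C^2$, so one cannot find a good algebraic point $a=(a_1,a_2)$ just by
approximating a good complex point. However, a rational relation satisfied by $a$
is also satisfied by every Galois conjugate $a'$ of $a$. Hence there is no relation
if the imaginary parts of $a$ and $a'$ span $\R^2$, and this is an \emph{open}
condition on the pair $(a,a')$. In general, we attach to the monodromy two
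determinants, which are real analytic functions of several parameter values. Their
non-vanishing at a tuple of conjugate points forces the group to be $G$, and such a
tuple is found by Lagrange interpolation.

The two determinants correspond to conditions of bounded degree and to conditions
given by characters. This division, and the role of Jordan's theorem in it, are
known from Hrushovski's algorithm (\cite{Hrushovski}, see also \cite{Feng} and
\cite{AMP}). Lemma \ref{lem:group} is a weak form of it that admits a short proof.
It is also close to the known fact that generating a semisimple group is an open
condition (cf.\ \cite[Theorem 4.1]{BGGT}). Good algebraic specializations have been
located by analytic means before, for example $p$-adically for N\'eron-Severi
groups in \cite{MP}. The step that we believe to be new is the treatment of the
characters by absolute values at conjugate points (Lemma \ref{lem:conj} and
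Proposition \ref{prop:spec}).

\section{The regular singular inverse problem}

The letters $k$, $K$, $K'$ denote algebraically closed fields of characteristic
zero, and $\del=\frac{d}{dz}$. Algebraic groups are linear and are identified with
their groups of points. We write $G^\circ$ for the identity component of $G$. A
\emph{character} is a morphism of algebraic groups to $\Gm$. If $K\subseteq K'$ and
$G$ is a closed subgroup of $\GL_n(K)$, then $G_{K'}$ is the subgroup of
$\GL_n(K')$ given by the same equations, so that $G=G_{K'}\cap\GL_n(K)$. Groups of
the form $G_{K'}$ are said to be \emph{defined over $K$}.

\medskip

The first three subsections fix notation and contain the preparatory lemmas. The
specialization argument occupies Section \ref{subsec:spec}, and the theorem is
deduced in Section \ref{subsec:proof}.

\subsection{Differential Galois groups}

Our reference for differential Galois theory is \cite{vdPS}. Let
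$A\in K(z)^{n\times n}$ have no pole at $0$. There is a unique
$Y=Y_A\in\GL_n(K[[z]])$ with $\del(Y)=AY$ and $Y(0)=I_n$. The field
$K(z)(Y)\subseteq K((z))$ has constants $K$, so it is a Picard-Vessiot field for
$\del(y)=Ay$. Each of its differential automorphisms over $K(z)$ sends $Y$ to $Yg$
for some $g\in\GL_n(K)$. This identifies the differential Galois group with
\begin{equation}\label{eq:gal}
\Gal_K(A)=\{g\in\GL_n(K)\mid P(z,Yg)=0\text{ for all }P\in\mathfrak a\},
\end{equation}
where $\mathfrak a=\{P\in K[z,T]\mid P(z,Y)=0\}$ and $T$ is an $n\times n$ matrix
of indeterminates. Indeed, the condition in \eqref{eq:gal} is clearly necessary. If
it holds, the substitution $T\mapsto Tg$ maps $\mathfrak a$ into itself, and hence
onto itself, since it is injective and preserves degrees. It therefore induces an
automorphism of $K(z)(Y)$, which commutes with $\del$ because $\del(Yg)=AYg$.

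The following standard facts can be read off from \eqref{eq:gal}.

\begin{lemma}\label{lem:gal}
Let $A\in K(z)^{n\times n}$ have no pole at $0$.
\begin{enumerate}
\item[(i)] If $K\subseteq K'$, then $\Gal_{K'}(A)=\Gal_K(A)_{K'}$.
\item[(ii)] If $\sigma$ is an automorphism of $K$, acting on coefficients, then
$\Gal_K(\sigma(A))=\sigma(\Gal_K(A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P\in K'[z,T]$ as $\sum\lambda_iP_i$, with $P_i\in K[z,T]$ and with
$\lambda_i\in K'$ linearly independent over $K$. As $Y$ has coefficients in $K$, we
have $P(z,Y)=0$ if and only if all $P_i(z,Y)=0$. Thus the equations \eqref{eq:gal}
for $\Gal_K(A)$ also define $\Gal_{K'}(A)$, which is (i). For (ii), apply $\sigma$
to \eqref{eq:gal} and note that $Y_{\sigma(A)}=\sigma(Y_A)$.
\end{proof}

\subsection{Regular singular equations and monodromy}\label{subsec:regsing}

For an invertible matrix $F$ put $F[A]=FAF^{-1}+\del(F)F^{-1}$. Let
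$A\in K(z)^{n\times n}$, let $p\in\PP^1(K)$ and let $t$ be a local parameter at
$p$. The \emph{poles} of $\del(y)=Ay$ are those of the matrix of differential forms
$A\,dz$. The equation is \emph{Fuchsian} at $p$ if $A\,dz$ has at most a simple
pole there. It is \emph{regular singular} at $p$ if $F[A]\,dz$ has at most a simple
pole there for some $F\in\GL_n(K((t)))$.

These notions and the differential Galois group are unaffected by a M\"obius change
of the coordinate $z$. So we may, and from now on do, assume that the set
$S=\{p_1,\ldots,p_{d+1}\}$ satisfies
\[
p_{d+1}=\infty\qquad\text{and}\qquad 0\notin S.
\]
Put $q=(z-p_1)\cdots(z-p_d)$ and $t=1/z$, so that $\del=-t^2\frac{d}{dt}$. We call
$A\in K(z)^{n\times n}$ \emph{admissible} (over $K$) if
\[
qA\in K[z]^{n\times n}\qquad\text{and}\qquad
F[A]\in tK[[t]]^{n\times n}\ \text{ for some }F\in\GL_n(K((t))).
\]
These are exactly the conditions that Theorem \ref{thm:intro} imposes on the poles.
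They clearly persist when $K$ is enlarged. As observed in \cite{SW}, they also
survive specialization. We give a short argument by truncation.

\begin{lemma}\label{lem:spread}
Let $k\subseteq\C$, let $S\subseteq\PP^1(k)$ and let $A\in\C(z)^{n\times n}$ be
admissible. There is a finitely generated smooth $k$-subalgebra $\B$ of $\C$ with
$qA\in\B[z]^{n\times n}$ and with the following property. For every morphism
$c\colon\B\to K$ of $k$-algebras, the matrix $A^c=q^{-1}c(qA)$ is admissible over
$K$.
\end{lemma}

\begin{proof}
Choose $F_0\in\GL_n(\C((t)))$ with $F_0[A]\in t\C[[t]]^{n\times n}$. Truncating
$F_0$ at a sufficiently high order gives a matrix $F$ of Laurent polynomials such
that $U=FF_0^{-1}$ lies in $I_n+t\C[[t]]^{n\times n}$. Then $F$ is invertible and
$F[A]=U[F_0[A]]\in t\C[[t]]^{n\times n}$.

Let $\B$ be generated over $k$ by the coefficients of $qA$, the coefficients of $F$
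and the inverse of the lowest non-zero coefficient of $\det(F)$. After inverting
one more element, $\B$ is smooth. Now $F\in\GL_n(\B((t)))$ and
$F[A]\in t\B[[t]]^{n\times n}$. Any $c$ extends coefficientwise to a morphism
$\B((t))\to K((t))$ of differential rings. Hence $c(F)$ is invertible and
$c(F)[A^c]\in tK[[t]]^{n\times n}$.
\end{proof}

Over $\C$, the group $\pi=\pi_1(\PP^1(\C)\smallsetminus S,0)$ is free of rank $d$.
If $A$ is admissible, then $Y_A$ converges near $0$, and analytic continuation
along $\gamma\in\pi$ turns it into $Y_A\rho_A(\gamma)$. With the appropriate
convention for composing loops, this defines the \emph{monodromy representation}
$\rho_A\colon\pi\to\GL_n(\C)$. We use two classical results.

\begin{theorem}[Plemelj; {\cite[Theorem 3.2.1]{AB}}]\label{thm:plemelj}
Every homomorphism $\pi\to\GL_n(\C)$ equals $\rho_A$ for some admissible
$A\in\C(z)^{n\times n}$.
\end{theorem}

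The usual formulation provides some fundamental matrix $Y$ with the given
monodromy. Replacing $Y$ by $Y(0)^{-1}Y$ and $A$ by $Y(0)^{-1}AY(0)$ yields our
normalization.

\begin{theorem}[Schlesinger; {\cite[Theorem 5.8]{vdPS}}]\label{thm:schlesinger}
If $A\in\C(z)^{n\times n}$ is admissible, then $\Gal_\C(A)$ is the Zariski closure
of $\rho_A(\pi)$.
\end{theorem}

\subsection{Dense subgroups of algebraic groups}

We need two lemmas on algebraic groups. The first is standard and also appears in
\cite{SW}.

\begin{lemma}\label{lem:closure}
Let $K\subseteq K'$ and let $\Gamma$ be a subgroup of $\GL_n(K)$ with Zariski
closure $G$. Then the Zariski closure of $\Gamma$ in $\GL_n(K')$ is $G_{K'}$.
\end{lemma}

\begin{proof}
Write $P\in K'[T]$ as $\sum\lambda_iP_i$, as in the proof of Lemma \ref{lem:gal}.
If $P$ vanishes on $\Gamma$, then so does each $P_i$. So each $P_i$ vanishes on
$G$, and $P$ vanishes on $G_{K'}$.
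\end{proof}

A connected commutative algebraic group over $K$ is isomorphic to
$\Gm^r\times\Ga^s$ for some $r,s\geq0$. Apply this to $G/[G,G]$, where $G$ is
connected. It shows that the morphisms $G\to\Ga$ of algebraic groups form a finite
dimensional vector space, that the characters of $G$ form a finitely generated
group, and that every character of $G_{K'}$ comes from a character of $G$.

We also recall Jordan's theorem (\cite[Theorem 36.13]{CR}): for every $m$ there is
an integer $J$ such that each finite subgroup of $\GL_m(\C)$ has an abelian normal
subgroup of index at most $J$. In particular, for $e=J!$, any two $e$-th powers in
such a finite group commute.

\begin{lemma}\label{lem:group}
Let $G$ be a connected algebraic group over $\C$. There is a finite dimensional
space $E$ of regular functions on $G$ with the following property. If $H$ is a
proper closed subgroup of $G$ and no non-zero element of $E$ vanishes identically
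on $H$, then $H$ lies in the kernel of a non-trivial character of $G$.
\end{lemma}

\begin{proof}
Let $e$ be as above for $m=\dim G$. Let $E$ be spanned by the morphisms $G\to\Ga$
of algebraic groups and by the polynomials of degree at most $e$ in the matrix
entries of the adjoint representation $\Ad\colon G\to\GL(\mathfrak g)$. Let $H$ be
as in the statement, with Lie algebra $\mathfrak h$.

Let $v\in\mathfrak h$ and let $\lambda$ be a linear form on $\mathfrak g$ that
kills $\mathfrak h$. The function $g\mapsto\lambda(\Ad(g)v)$ lies in $E$ and
vanishes on $H$, so it is zero. Thus $\mathfrak h$ is stable under $G$, and
$H^\circ$ is normal in $G$. The quotient $Q=G/H^\circ$ is connected and
non-trivial, and $H$ has finite image in it.

Let $\phi\colon G\to\GL(\mathfrak g/\mathfrak h)$ be induced by $\Ad$. It is the
composite of $G\to Q$ with the adjoint representation of $Q$, so $\phi(H)$ is
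finite. By Jordan's theorem,
\[
\phi(x)^e\phi(y)^e-\phi(y)^e\phi(x)^e=0\qquad\text{for all }x,y\in H.
\]
When one of $x,y$ is fixed, the entries of the left-hand side lie in $E$ as
functions of the other. The identity therefore extends first to $G\times H$ and
then to $G\times G$. The $e$-th powers include $\exp(\mathfrak g)$, so they are
Zariski dense in $G$. Hence $\phi(G)\cong Q/Z(Q)$ is commutative, and $Q$ is
solvable.

It follows that $Q/[Q,Q]$ is non-trivial. So there is a surjective morphism $\psi$
from $G$ to $\Ga$ or to $\Gm$ for which $\psi(H)$ is finite. In the first case
$\psi\in E$ and $\psi(H)=0$, contrary to the assumption. In the second case a
positive power of $\psi$ is the required character.
\end{proof}

\subsection{Specializations}\label{subsec:spec}

In this subsection complex varieties carry the Euclidean topology, unless the
Zariski topology is named. A smooth irreducible complex variety is a connected
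complex manifold (\cite[Chapter 7, Section 2]{Shafarevich}). Automorphisms of $\C$
act on $\C^\ell$ coordinatewise. Recall that every isomorphism between countable
subfields of $\C$ extends to an automorphism of $\C$.

We first show that the conjugates of an algebraic point can be placed in general
position.

\begin{lemma}\label{lem:conj}
Let $k_0$ be a finitely generated subfield of $\C$ with algebraic closure
$k\subseteq\C$. Let $X\subseteq\C^\ell$ be a smooth irreducible closed subvariety
defined over $k_0$, let $N\geq1$ and let $\Phi\colon X^N\to\C$ be real analytic and
not identically zero. Then there are points $c_1,\ldots,c_N\in X\cap k^\ell$, all
in one orbit of $\Aut(\C/k_0)$, with $\Phi(c_1,\ldots,c_N)\neq0$.
\end{lemma}

\begin{proof}
We may assume that $m=\dim X$ is positive. We may also adjoin $\sqrt{-1}$ to $k_0$,
so that $k_0$ is dense in $\C$. Noether normalization gives a finite surjective
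morphism $\nu\colon X\to\C^m$ defined over $k_0$. The coordinate functions of $X$
are integral over $k_0[\nu_1,\ldots,\nu_m]$, so $\nu$ is proper and
$\nu^{-1}(k^m)\subseteq k^\ell$.

As $X^N$ is connected, the zero set $Z$ of $\Phi$ is a closed set of measure zero.
The map $\nu^N\colon X^N\to(\C^m)^N$ is a proper $C^\infty$ map between manifolds
of equal dimension. So $\nu^N(Z)$ is also closed and of measure zero, and its
complement $V$ is open and non-empty.

Choose distinct elements $a_1,\ldots,a_N\in k$ that are conjugate over $k_0$. They
exist because $k_0$ is finite over a purely transcendental extension of $\Q$, so
that the degree of $2^{1/r}$ over $k_0$ tends to infinity with $r$. Write
$a_j=\sigma_j(a_1)$ with $\sigma_j\in\Aut(\C/k_0)$. By Lagrange interpolation,
\[
R\longmapsto(R(a_1),\ldots,R(a_N))
\]
is a linear isomorphism from the space of $m$-tuples of complex polynomials of
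degree less than $N$ onto $(\C^m)^N$. Since $k_0$ is dense, some $R$ with
coefficients in $k_0$ is mapped into $V$. Take $c\in X$ with $\nu(c)=R(a_1)$ and
put $c_j=\sigma_j(c)$. Then $\nu(c_j)=R(a_j)$ for all $j$. Hence $c_j\in k^\ell$
and $(c_1,\ldots,c_N)\notin Z$.
\end{proof}

The next proposition takes the place of the specialization theorem of \cite{FW}.

\begin{proposition}\label{prop:spec}
Let $k\subseteq\C$ have finite transcendence degree over $\Q$ and let
$S\subseteq\PP^1(k)$. Let $A\in\C(z)^{n\times n}$ be admissible and suppose that
$G=\Gal_\C(A)$ is defined over $k$. Then there is a matrix
$A'\in k(z)^{n\times n}$, admissible over $k$, with $\Gal_\C(A')=G$.
\end{proposition}

\begin{proof}
Take $\B$ from Lemma \ref{lem:spread}. Let $X$ be the set of morphisms
$c\colon\B\to\C$ of $k$-algebras and let $\eta\in X$ be the inclusion, so that
$A^\eta=A$. Fix generators $b_1,\ldots,b_\ell$ of $\B$ that include the
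coefficients of $qA$, and identify $c$ with $(c(b_1),\ldots,c(b_\ell))$. Then $X$
is a smooth closed subvariety of $\C^\ell$. It is irreducible, since $\B$ is a
domain and $k$ is algebraically closed.

For $c\in X$ put $\rho_c=\rho_{A^c}$ and $H_c=\Gal_\C(A^c)$. By Theorem
\ref{thm:schlesinger}, $H_c$ is the Zariski closure of $\rho_c(\pi)$. Solutions of
linear differential equations depend holomorphically on parameters, so
$c\mapsto\rho_c(\gamma)$ is holomorphic on $X$ for every $\gamma\in\pi$.

\medskip\noindent
\emph{Step 1: Each $H_c$ is contained in $G$ and meets every component of $G$.}
If $c\in X$ is injective, it extends to some $\sigma\in\Aut(\C/k)$, and Lemma
\ref{lem:gal}(ii) gives $H_c=\sigma(G)=G$. The injective $c$ are dense in $X$ by
Baire's theorem, because $\B$ is countable and each non-zero element of $\B$ has a
nowhere dense zero set in $X$. By continuity, $\rho_c(\pi)\subseteq G$ for all
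$c\in X$, and so $H_c\subseteq G$.

As $X$ is connected, the homomorphism $\pi\to G/G^\circ$ induced by $\rho_c$ does
not depend on $c$. It is surjective for $c=\eta$, which proves the claim. Let
$\pi^\circ$ be its kernel. Then $\rho_c(\pi^\circ)\subseteq H_c\cap G^\circ$ for
all $c$, and $\rho_\eta(\pi^\circ)=\rho_\eta(\pi)\cap G^\circ$ is Zariski dense in
$G^\circ$.

\medskip\noindent
\emph{Step 2: Two determinants.}
If $h_1,\ldots,h_r$ are linearly independent functions from a set to a field, then
there are points $x_1,\ldots,x_r$ of the set with $\det(h_i(x_j))\neq0$. We use
this twice.

Let $f_1,\ldots,f_M$ be a basis of the space $E$ that Lemma \ref{lem:group}
attaches to $G^\circ$. The $f_i$ remain linearly independent on the Zariski dense
set $\rho_\eta(\pi^\circ)$. So there are $\alpha_1,\ldots,\alpha_M\in\pi^\circ$
such that the holomorphic function
\[
\delta(c)=\det\big(f_i(\rho_c(\alpha_j))\big)_{1\leq i,j\leq M}
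\]
on $X$ is non-zero at $\eta$.

For a character $\chi$ of $G^\circ$ define
\[
u_\chi\colon\pi^\circ\times X\to\R,\qquad
u_\chi(\gamma,c)=\log\big|\chi(\rho_c(\gamma))\big|.
\]
The character group is finitely generated and $u_{\chi\chi'}=u_\chi+u_{\chi'}$.
Hence the $u_\chi$ span a finite dimensional real vector space. Let
$u_1,\ldots,u_N$ be a basis of it. There are $\beta_1,\ldots,\beta_N\in\pi^\circ$
such that the real analytic function
\[
\Delta(c_1,\ldots,c_N)=\det\big(u_i(\beta_j,c_j)\big)_{1\leq i,j\leq N}
\]
on $X^N$ is not identically zero. (If $N=0$, then $\Delta=1$.)

\medskip\noindent
\emph{Step 3: Choice of the specialization.}
Choose a finitely generated field $k_0$ with algebraic closure $k$ that contains
$p_1,\ldots,p_d$ and over which $X$, $G^\circ$ and a finite set of generators of
the character group of $G^\circ$ are defined. Every $\sigma\in\Aut(\C/k_0)$ then
preserves $X$, $G^\circ$ and the kernel of each character of $G^\circ$. Moreover,
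$A^{\sigma(c)}=\sigma(A^c)$ for $c\in X$, so Lemma \ref{lem:gal}(ii) gives
\begin{equation}\label{eq:conj}
H_{\sigma(c)}\cap G^\circ=\sigma(H_c\cap G^\circ).
\end{equation}
By Lemma \ref{lem:conj}, applied to $X^{N+1}$, there are
$c_0,\ldots,c_N\in X\cap k^\ell$ in one orbit of $\Aut(\C/k_0)$ with
\[
\delta(c_0)\,\Delta(c_1,\ldots,c_N)\neq0.
\]
As $c_0$ maps $\B$ to $k$, the matrix $A'=A^{c_0}$ is admissible over $k$.

\medskip\noindent
\emph{Step 4: $H_{c_0}=G$.}
By Step 1 it is enough to show that $H=H_{c_0}\cap G^\circ$ equals $G^\circ$.
Suppose that it does not. Since $\delta(c_0)\neq0$, no non-zero element of $E$
vanishes at all the points $\rho_{c_0}(\alpha_j)\in H$. Lemma \ref{lem:group}
therefore gives a non-trivial character $\chi$ of $G^\circ$ with
$H\subseteq\ker(\chi)$. By \eqref{eq:conj}, $H_{c_j}\cap G^\circ\subseteq\ker(\chi)$
for every $j$. In particular,
\[
u_\chi(\beta_j,c_j)=0\qquad\text{for }j=1,\ldots,N.
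\]
As $u_\chi$ is a linear combination of $u_1,\ldots,u_N$ and
$\Delta(c_1,\ldots,c_N)\neq0$, we conclude that $u_\chi=0$.

Thus, for each $\gamma\in\pi^\circ$, the holomorphic function
$c\mapsto\chi(\rho_c(\gamma))$ has absolute value $1$ on the connected manifold
$X$, and so it is constant. Its value at $c_0$ is $1$, hence so is its value at
$\eta$. This means that $\chi$ is trivial on the Zariski dense subgroup
$\rho_\eta(\pi^\circ)$ of $G^\circ$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

It remains to combine Proposition \ref{prop:spec} with the complex case.

\begin{theorem}\label{thm:main}
Let $g_1,\ldots,g_d\in\GL_n(k)$, let $G$ be the Zariski closure of the group
$\Gamma$ that they generate, and let $S=\{p_1,\ldots,p_{d+1}\}$ consist of $d+1$
points of $\PP^1(k)$. Then there is an equation $\del(y)=Ay$, with
$A\in k(z)^{n\times n}$ and with differential Galois group $G$, that has no pole
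outside $S$, is Fuchsian at $p_1,\ldots,p_d$ and is regular singular at $p_{d+1}$.
\end{theorem}

\begin{proof}
Normalize $S$ as in Section \ref{subsec:regsing}. Let $k_1\subseteq k$ be the
algebraic closure of the field generated by $p_1,\ldots,p_d$ and the entries of
$g_1,\ldots,g_d$. It has finite transcendence degree over $\Q$, so we can also
regard it as a subfield of $\C$. Let $G_1$ be the Zariski closure of $\Gamma$ in
$\GL_n(k_1)$. By Lemma \ref{lem:closure}, we have $(G_1)_k=G$, and $\Gamma$ is
Zariski dense in $(G_1)_\C$.

Since $\pi$ is free of rank $d$, Theorem \ref{thm:plemelj} provides an admissible
$\widetilde A\in\C(z)^{n\times n}$ with $\rho_{\widetilde A}(\pi)=\Gamma$. By
Theorem \ref{thm:schlesinger}, $\Gal_\C(\widetilde A)=(G_1)_\C$. Proposition
\ref{prop:spec} now gives a matrix $A\in k_1(z)^{n\times n}$, admissible over
$k_1$, with $\Gal_\C(A)=(G_1)_\C$. Lemma \ref{lem:gal}(i) for $k_1\subseteq\C$
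shows that $\Gal_{k_1}(A)=G_1$. The same lemma for $k_1\subseteq k$ then shows that
$\Gal_k(A)=G$. Finally, $A$ remains admissible over $k$.
\end{proof}

\begin{corollary}\label{cor:main}
For every algebraic group $G$ over $k$ there is an equation $\del(y)=Ay$ over
$k(z)$, regular singular at all points of $\PP^1(k)$, whose differential Galois
group is isomorphic to $G$.
\end{corollary}

\begin{proof}
Embed $G$ in some $\GL_n(k)$. In characteristic zero, $G$ has a finitely generated
Zariski dense subgroup (\cite[Lemma 5.13]{vdPS}), so Theorem \ref{thm:main}
applies.
\end{proof}

\end{document}
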